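# Random Greedy with a Stale List: A Short Proof of the Parallel 1/e Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Kuhnle proved that a nonnegative submodular function can be maximized under a size constraint to within $1/e-\varepsilon$ by a combinatorial algorithm with $O(\varepsilon^{-5}\log n\log k)$ adaptive rounds and $O(\varepsilon^{-6}n\log n\log k)$ queries. We give a short, self-contained proof with better bounds. We run Random Greedy on rounded marginal gains, break ties at random, and recompute its candidate list at only $O(\varepsilon^{-2}\log(2n/k))$ equally spaced steps. One telescoping harmonic sum shows that, on average, little of the list is out of date.

## 1. Introduction

Let $f:2^U\to\mathbb R_{\ge0}$ be submodular and not necessarily monotone. Let $n=|U|$, $1\le k\le n$ and $0<\varepsilon<1/e$. Fix a set $O$ maximizing $f$ over sets of size at most $k$, and put $\mathrm{OPT}=f(O)$. An algorithm accesses $f$ through value queries. These are made in *rounds*, and each query may depend only on the answers from earlier rounds.

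### Previous results

The main theorem of Chen, Chen and Kuhnle [6, Theorem 4.2] gives the following guarantee. For $k$ above a threshold depending on $\varepsilon$, a randomized combinatorial algorithm finds a feasible set of expected value at least $(1/e-\varepsilon)\mathrm{OPT}$. With probability $1-O(1/(\varepsilon n))$, it uses $O(\varepsilon^{-5}\log n\log k)$ rounds and $O(\varepsilon^{-6}n\log n\log k)$ queries. "Combinatorial" means that it works with sets and does not use a continuous extension of $f$.

The table lists the closest results, for fixed $\varepsilon$.

| Source | Ratio | Rounds | Queries |
|---|---|---|---|
| Buchbinder, Feldman, Naor, Schwartz [3] | $1/e$ | $k$ | $O(nk)$ |
| Buchbinder, Feldman, Schwartz [4] | $1/e-\varepsilon$ | $k$ | $O(n)$ |
| Chekuri, Quanrud [5]; Ene, Nguyen, Vladu [10] | $1/e-\varepsilon$ | $O(\log^2 n)$ | continuous method |
| Ene, Nguyen [9] | $1/e-\varepsilon$ | $O(\log n)$ | continuous method |
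| Chen, Kuhnle [7] | $1/6-\varepsilon$ | $O(\log n)$ | $O(n\log k)$ |
| Cui et al. [8] | $1/4-\varepsilon$ | $O(\log^2 n\log k)$ | $O(n\log^2 n\log k)$ |
| Chen, Chen, Kuhnle [6] | $1/e-\varepsilon$ | $O(\log n\log k)$ | $O(n\log n\log k)$ |

The algorithm of [9] takes $O(\varepsilon^{-3}\log(1/\varepsilon)\log n)$ rounds. It queries the multilinear extension and its gradient, so it does not give the theorem of [6]. I know of no earlier proof of that theorem other than the original.

### What is new

**Theorem 1.** *For every $1\le k\le n$, a randomized combinatorial algorithm returns a set $A$ with $|A|\le k$ and $\mathbb E f(A)\ge(1/e-\varepsilon)\mathrm{OPT}$. On every execution it uses*

$$O\big(\varepsilon^{-2}\log(2n/k)\big)\ \text{rounds}\qquad\text{and}\qquad O\big(\varepsilon^{-2}\,n\log(2n/k)\log(2k)\big)\ \text{queries}.$$

This gives every guarantee of [6, Theorem 4.2], by a different and simpler algorithm. It also removes the condition on $k$, the failure probability, and the factor $\log k$ in the number of rounds.

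The main contribution is the proof. The argument in [6] runs $\Theta(1/\varepsilon)$ phases, each growing $\Theta(1/\varepsilon)$ interlaced solutions. It needs subroutines to distribute candidates, lower thresholds and choose synchronized batch sizes. Its analysis partitions the optimum, compares each pair of solutions by cases, and bounds the number of rounds by a Chernoff bound.

Here each run grows one set in batches whose size is fixed in advance, so the resource bounds are immediate. The analysis consists of two short lemmas and the usual Random Greedy recurrence. Sections 2 and 3 contain the whole proof and use no outside results. Section 4 is optional. It lowers the query count to $O(\varepsilon^{-2}n\log(2k))$ and gives a high-probability version.

**Borrowed ideas.** Random Greedy and its recurrence are from [3]. Grouping gains by thresholds follows [2]. The principle that a random batch is either good or pushes many candidates below a threshold underlies adaptive sampling [1, 11], and Lemma 3 is an amortized form of it. Measuring gains against an auxiliary set, while leaving harmful elements out of the output, appears in [6, 7, 9].

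## 2. The algorithm

Write $S+u$ for $S\cup\{u\}$, and define

$$d_S(u)=\max\{0,\ f(S+u)-f(S)\},\qquad d_S(X)=\sum_{u\in X}d_S(u).$$

Thus $d_S(u)=0$ for $u\in S$, and $d_S(u)$ can only decrease as $S$ grows. Submodularity and nonnegativity give

$$f(X\cup Y)-f(X)\le\sum_{u\in Y}\big(f(X+u)-f(X)\big)\le d_X(Y),\tag{1}$$

$$f(X\cup Y)\le f(X)+f(Y).\tag{2}$$

Suppose for now that we know a number $M>0$ with $\mathrm{OPT}\le M\le2\,\mathrm{OPT}$. Set

$$\ell=\lceil4/\varepsilon\rceil,\qquad \delta=\frac{M}{k\ell},\qquad T=\big\lceil\ell^2\,(2+\ln(n/k))\big\rceil,\qquad b=\lceil k/T\rceil.$$

The *score* of $u$ at $S$ is its gain in units of $\delta$, rounded down and capped at $\ell$:

$$s_S(u)=\min\{\ell,\ \lfloor d_S(u)/\delta\rfloor\}\in\{0,1,\dots,\ell\}.$$

Scores can only decrease as $S$ grows. A *top set for $S$* is a $k$-element subset of $U$ with the largest possible total score at $S$. It may contain elements of $S$.

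> **Run$(M)$.** Start with $S_0=\emptyset$. For $i=0,1,\dots,k-1$:
>
> 1. If $b$ divides $i$, compute all scores at $S_i$ and let $K$ be a uniformly random top set for $S_i$. Otherwise keep the old $K$.
> 2. Draw $u_i$ uniformly from $K$, with replacement, and put $S_{i+1}=S_i+u_i$.
>
> Return $A=\{u_i:\ d_{S_i}(u_i)>0\}$.

Clearly $|A|\le k$. A *block* consists of the steps that share one choice of $K$. There are $\lceil k/b\rceil\le T$ blocks.

An element is *stale* at step $i$ if its score at $S_i$ is lower than it was at the start of the block. Let $z_i$ be the number of stale elements of $K$ at step $i$.

## 3. Proof of Theorem 1

### A list with few stale elements is good

**Lemma 2.** *At every step $i$,*
$$d_{S_i}(K)\ \ge\ f(O\cup S_i)-f(S_i)-(k+\ell z_i)\,\delta.$$

*Proof.* Write $S=S_i$, let $P\subseteq S$ be the set at the start of the block, and let $j=\min_{u\in K}s_P(u)$. If $u\in K$ is not stale, then $d_S(u)\ge j\delta$. If it is stale, then $d_S(u)\ge0\ge(j-\ell)\delta$. Hence

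$$d_S(J)\ge(j|J|-\ell z_i)\,\delta\qquad\text{for all }J\subseteq K.\tag{3}$$

If $j=\ell$, take $J=K$. The lemma follows because $\ell k\delta=M\ge f(O)\ge f(O\cup S)-f(S)$, by (2).

If $j<\ell$, every $o\notin K$ has $s_P(o)\le j<\ell$, so $d_S(o)\le d_P(o)<(j+1)\delta$. Since $|O\setminus K|\le|K\setminus O|\le k$, applying (3) to $J=K\setminus O$ gives

$$d_S(O\setminus K)\le\big(j|K\setminus O|+k\big)\delta\le d_S(K\setminus O)+(k+\ell z_i)\delta.$$

Add $d_S(O\cap K)$ to both sides, and use $d_S(O)\ge f(O\cup S)-f(S)$ from (1). ∎

### Few elements of the list are stale

The idea is as follows. If $N$ elements have score at least $j$, random tie-breaking puts a given element of score $j$ on the list with probability at most $k/N$. When that element goes stale, $N$ decreases. The total cost at level $j$ is therefore a harmonic sum.

**Lemma 3.** $\displaystyle\sum_{i=0}^{k-1}\mathbb E z_i\le k^2/\ell$.

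*Proof.* Let $N_{i,j}$ be the number of elements of $U$ with score at least $j$ at $S_i$, and put

$$\Phi_i=(k-i)+\sum_{j=1}^{\ell}\ \sum_{a=1}^{N_{i,j}}\min\{1,k/a\}.$$

Then $\Phi_0\ge\Phi_1\ge\dots\ge\Phi_k\ge0$, and

$$\Phi_0\le k+\ell k\big(1+\ln(n/k)\big)\le kT/\ell.$$

Fix a step $i$, and let $t$ be the first step of its block. Condition on $u_0,\dots,u_{i-1}$, but not on $K$. This determines $S_t$, $S_i$, and which elements of $U$ are stale.

Put $B=\{u_t,\dots,u_{i-1}\}$. A top set produces this sequence of draws with probability $k^{-(i-t)}$ if it contains $B$, and with probability zero otherwise. So $K$ is conditionally uniform among the top sets for $S_t$ that contain $B$. Let $\pi(u)$ be the conditional probability that $u\in K$. Note that $\sum_u\pi(u)=k$.

Let $u\notin B$ have score $j$ at $S_t$, and let $v$ have score at least $j$ there. If a top set contains $B+u$ but not $v$, replacing $u$ by $v$ gives another top set containing $B$. This map is injective, so $\pi(v)\ge\pi(u)$. There are $N_{t,j}$ such elements $v$, counting $u$ itself, and therefore

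$$\pi(u)\le\min\{1,\ k/N_{t,j}\}.$$

At most $N_{t,j}-N_{i,j}$ stale elements had score $j\ge1$ at $S_t$, and none had score $0$. The elements of $B$ contribute at most $i-t$ to $z_i$. Thus

$$\mathbb E[z_i\mid u_0,\dots,u_{i-1}]\ \le\ (i-t)+\sum_{j=1}^{\ell}\ \sum_{a=N_{i,j}+1}^{N_{t,j}}\min\{1,k/a\}\ =\ \Phi_t-\Phi_i.$$

In a block with steps $t,\dots,t'-1$, we have $z_t=0$. Each of the at most $b-1$ other steps has $\mathbb E z_i\le\mathbb E[\Phi_t-\Phi_{t'}]$. The sum over blocks telescopes:

$$\sum_i\mathbb E z_i\le(b-1)\,\Phi_0\le\frac kT\cdot\frac{kT}{\ell}=\frac{k^2}{\ell}.\qquad∎$$

### The Random Greedy recurrence

Put $\rho=1-1/k$, with the convention $0^0=1$. Given $S_i$ and $K$, the element $u_i$ is uniform in $K$. For $X=O\cup S_i$, inequality (1) and nonnegativity give

$$\frac1k\sum_{u\in K}f(X+u)\ \ge\ f(X)+\frac{f(X\cup K)-f(X)}k\ \ge\ \rho f(X).$$

By induction,

$$\mathbb E f(O\cup S_i)\ge\rho^i\,\mathrm{OPT}.\tag{4}$$

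Let $F_i=f(\emptyset)+\sum_{r<i}d_{S_r}(u_r)$. Then $F_i\ge f(S_i)$, because $F_i$ omits the negative gains. Also $f(A)\ge F_k$. Indeed, the draws $u_r$ with $d_{S_r}(u_r)>0$ are distinct, and when we add just these in order, each gains at least $d_{S_r}(u_r)$ by submodularity.

Since $\mathbb E[F_{i+1}-F_i]=\mathbb E\,d_{S_i}(K)/k$, Lemma 2 and (4) give

$$\mathbb E F_{i+1}\ \ge\ \rho\,\mathbb E F_i+\frac{\rho^i}{k}\,\mathrm{OPT}-\frac\delta k\,(k+\ell\,\mathbb E z_i).$$

Unroll this using $F_0\ge0$ and $0\le\rho\le1$. Then apply Lemma 3 and $\rho^{k-1}\ge1/e$:

$$\mathbb E f(A)\ \ge\ \rho^{k-1}\mathrm{OPT}-\frac\delta k\Big(k^2+\ell\sum_i\mathbb E z_i\Big)\ \ge\ \frac{\mathrm{OPT}}e-2k\delta.$$

Finally, $2k\delta=2M/\ell\le\varepsilon\,\mathrm{OPT}$. So Run$(M)$ has expected value at least $(1/e-\varepsilon)\mathrm{OPT}$.

### Guessing $M$ and counting queries

In one round, compute $m=\max\{f(X):|X|\le1\}$. By (2), $m\le\mathrm{OPT}\le km$. If $m=0$, return $\emptyset$. Otherwise execute Run$(2^rm)$ in parallel for $r=0,\dots,\lceil\log_2k\rceil$, and return the best output. One of these guesses lies in $[\mathrm{OPT},2\,\mathrm{OPT}]$, which proves the approximation guarantee.

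Each run uses one round of at most $n+1$ queries per block. It then uses one round to query $f(S_0),\dots,f(S_k)$, which determines $A$, and one round to query $f(A)$. Altogether there are at most $T+3$ rounds and $O(Tn\log(2k))$ queries. Since $T=O(\varepsilon^{-2}\log(2n/k))$, Theorem 1 follows. ∎

## 4. Fewer queries, and high probability

Lazy evaluation saves one more logarithm. The technique is due to Minoux [12] and was combined with Random Greedy in [4].

**Proposition 4.** *The algorithm of Theorem 1 can be implemented, with the same output distribution, in at most $2T+3$ rounds and $O(\varepsilon^{-2}n\log(2k))$ queries.*

*Proof.* Each run stores an upper bound $\hat s(u)$ on the current score of every element, initially $\ell$. These bounds remain valid because scores only decrease. Let $q=\lceil\ell n/T\rceil$.

At the start of a block, draw a fresh uniformly random permutation of $U$ to break ties. The first $k$ elements in decreasing order of true score form a uniformly random top set. To find them, repeat the following round:

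> Sort $U$ by decreasing $\hat s$, breaking ties by the permutation. Compute the true scores of the first $\min\{n,k+q\}$ elements and store them in $\hat s$.

Stop after a round in which at most $q$ stored values change. Let $K$ be the first $k$ elements in the updated order.

In that last round, either all elements were evaluated, or at least $k$ evaluated elements kept their values and still precede all unevaluated ones. In both cases the stored values on $K$ are exact. Lowering the other stored values to the true scores cannot change the first $k$ elements. So $K$ is the required set.

Every round that is not the last of its block lowers $\sum_u\hat s(u)$ by more than $q$. This sum starts at $\ell n$ and stays nonnegative, so the whole run has at most $T$ such rounds. Finding all the lists thus takes at most $2T$ rounds. Since $k\ln(n/k)\le n$, it takes at most $2T(k+q+1)=O(\ell^2n)$ queries. The remaining costs are unchanged. ∎

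**Corollary 5.** *For $n\ge2$, a feasible set of value at least $(1/e-\varepsilon)\mathrm{OPT}$ can be found with probability at least $1-1/n$, using $O(\varepsilon^{-2}\log(2n/k))$ rounds and $O(\varepsilon^{-3}n\log n\log(2k))$ queries.*

*Proof.* Assume $\mathrm{OPT}>0$. Apply Proposition 4 with $\varepsilon/2$, and put $Y=f(A)/\mathrm{OPT}\in[0,1]$. Then

$$1/e-\varepsilon/2\le\mathbb EY\le(1/e-\varepsilon)+\Pr[Y\ge1/e-\varepsilon].$$

So one execution succeeds with probability at least $\varepsilon/2$. Take the best of $\lceil2\varepsilon^{-1}\ln n\rceil$ independent parallel executions. ∎

The secondary result of [6], Theorem 4.1 there, attains ratio $1/4-\varepsilon$ within $O(\varepsilon^{-4}\log n\log k)$ rounds and $O(\varepsilon^{-5}n\log n\log k)$ queries, with probability $1-1/n$. Corollary 5 attains $1/e-\varepsilon$ within those bounds and with the same probability. In Corollary 5 the exceptional event concerns the value obtained, while the resource bounds always hold.
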